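\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The exact rate of normal approximation for random projections of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the average Kolmogorov distance between the normal law and a sum of $n$ martingale differences whose weights are uniformly distributed on the sphere. For a stationary sequence with unit variance, and with no other assumption, we prove that this distance is $O(1/n)$ if and only if the variance of $(X_1^2+\cdots+X_n^2)^{1/2}$ is bounded in $n$. This removes the factor $(\log n)^2$ from a theorem of Dedecker, Merlev\`ede and Peligrad and replaces their dependence condition by a necessary and sufficient one. The proof rests on a two-sided estimate, with universal constants, which holds for every centered square integrable random vector. This estimate also removes both the logarithm and the symmetry assumption from the theorem of Bobkov, Chistyakov and G\"otze on second order correlations. Applications are given to mixing sequences, ARCH models and linear regression.
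\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)^t$, $n\ge2$, be a vector of martingale differences with unit variances, and let $\theta$ be independent of $X$ and uniformly distributed on the unit sphere of $\R^n$. We write $|\cdot|$ for the Euclidean norm, $\Phi$ for the standard normal distribution function, and $\PP_{|\theta}$ for the conditional probability given $\theta$. Our subject is the size of
\[
\kappa_\theta(X)=\sup_{t\in\R}\big|\PP_{|\theta}(S_n(\theta)\le t)-\Phi(t)\big|\,,\qquad S_n(\theta)=\ip{X}{\theta}\,.
\]
We also consider the distance $\tilde\kappa_\theta(X)$ obtained on replacing $S_n(\theta)$ by $\tilde S_n(\theta)=\ip{X}{A\theta}/|A\theta|$, where $A$ is the orthogonal projection onto the hyperplane $\{x_1+\cdots+x_n=0\}$. This variant arises in linear regression.

For independent variables, Klartag and Sodin \cite{KS} proved that
\begin{equation}\label{KS}
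\E\kappa_\theta(X)\le\frac{C\bar\beta_4}{n}\,,\qquad\text{where }\ \bar\beta_4=\frac1n\sum_{k=1}^n\E X_k^4\,.
\end{equation}
Bobkov, Chistyakov and G\"otze \cite{BCG20} considered isotropic vectors (centered, with identity covariance matrix) such that, for all real numbers $a_{ij}$,
\begin{equation}\label{Lambda}
\Var\Big(\sum_{i,j=1}^na_{ij}X_iX_j\Big)\le\Lambda\sum_{i,j=1}^na_{ij}^2\,.
\end{equation}
They obtained $\E\kappa_\theta(X)\le C\Lambda(\log n)/n$ when the law of $X$ is symmetric. Their bound for non symmetric laws contains an extra term \cite[Proposition 17.4.1]{BCGbook}.

Martingales were studied by Dedecker, Merlev\`ede and Peligrad \cite{DMP}. For a strictly stationary sequence of martingale differences in $\mathbb L^4$, their Theorem 2.1 states that
\begin{equation}\label{DMP}
\sum_{k\ge1}k\gamma(k)<\infty\quad\Longrightarrow\quad\E\kappa_\theta(X)+\E\tilde\kappa_\theta(X)=O\Big(\frac{(\log n)^2}{n}\Big)\,.
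\end{equation}
Here $\gamma(k)$ is the largest of four projective coefficients. It dominates $\|X_0^2(\E(X_k^2|\mathcal F_0)-1)\|_1$, and hence $|\Cov(X_0^2,X_k^2)|$. Together with Vishakha \cite{DMPV}, the same authors treated non stationary arrays with bounded fourth moments and $\Var(|X|^2)=O(n)$. They reach the rate $(\log n)^2/n$ under further conditions, notably that $\sum_k\|\E(X_k^2|\mathcal F_{k-1})-\E X_k^2\|_1=O(\log n)$. Under a covariance condition on the squares instead of the latter, their rate is $(\log n)^2/\sqrt n$.

For isotropic log-concave vectors, the rate $1/n$ was recently obtained by Hu \cite{Hu} in the Wasserstein distance and by Klartag \cite{Kl} in the Kolmogorov distance. Klartag's proof goes through an $\mathbb L^2$ estimate for the density of $S_n(\theta)$, which need not exist in our setting.

The purpose of the present paper is to identify the exact order of $\E\kappa_\theta(X)$. For martingales it is governed by the single quantity $\Var(|X|)$. In the stationary case, the rate $1/n$ holds if and only if $\Var(|X|)$ is bounded in $n$ (Theorem \ref{stat}). In particular, the assumption of \eqref{DMP} gives the rate $1/n$, and so does the weaker condition $\sum_k|\Cov(X_0^2,X_k^2)|<\infty$. For arrays, the rate $1/n$ holds as soon as $\Var(|X|)$ and the third absolute moments are bounded (Theorem \ref{array}). Both results follow from Theorem \ref{general}, which determines $\E\kappa_\theta(X)+1/n$ up to universal factors for every isotropic vector.

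The logarithms in \cite{BCG20,DMP,DMPV} come from integrating estimates of characteristic functions in the Berry--Esseen smoothing inequality. We avoid this inequality. We replace $\theta$ by a Gaussian vector and expand the conditional distribution function in Wiener chaoses. The chaoses of order at most three are handled directly. All the others are controlled together, uniformly in $t$, by a maximal inequality (Proposition \ref{key}), which is the main new ingredient.

Several ideas are borrowed. The role of $\Var(|X|)$ for the law of $S_n(\theta)$ averaged over $\theta$ is due to Bobkov, Chistyakov and G\"otze (see \cite{BCG18,BCGbook}). Expansions in powers of $\ip XY$, with $Y$ an independent copy of $X$, are used for $\mathbb L^2$ distances in \cite{BCG23,Hu,Kl}, and \cite{BCG23} also contains lower bounds. The proof of Proposition \ref{key} stops a dyadic decomposition at a level depending on the point, in the spirit of Ossiander's chaining with adaptive truncation \cite{Os}.

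Throughout, $C$ and $c$ are positive universal constants, $a\ll b$ means $a\le Cb$, and $a\asymp b$ means $a\ll b\ll a$. Constants implicit in $O(\cdot)$ may depend on the process. For matrices and tensors, $|\cdot|$ is the Hilbert--Schmidt norm, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$.

Section \ref{results} contains the statements and Section \ref{appli} the applications. The main results are proved in Section \ref{proofs}.

\section{Normal approximation for randomly weighted sums}

\subsection{Main results}\label{results}

Given a sequence $(X_k)$, we denote by $\kappa_n$ and $\tilde\kappa_n$ the distances $\kappa_\theta$ and $\tilde\kappa_\theta$ associated with $(X_1,\dots,X_n)^t$, and we put
\[
V_n=\Var\Big(\sqrt{X_1^2+\cdots+X_n^2}\,\Big)\,.
\]

\begin{Theorem}\label{stat}
Let $(X_k)_{k\ge1}$ be a sequence of identically distributed martingale differences (for instance a strictly stationary one) with $\E X_1^2=1$. For any $a\in(0,1]$, the following are equivalent:
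\[
\text{\rm(i) }\ \E\kappa_n=O(n^{-a})\,,\qquad\text{\rm(ii) }\ \E\tilde\kappa_n=O(n^{-a})\,,\qquad\text{\rm(iii) }\ V_n=O(n^{1-a})\,.
\]
Moreover, for all $n\ge2$ and $q\ge1$,
\begin{equation}\label{statbounds}
\|\kappa_n\|_q+\|\tilde\kappa_n\|_q\ll\frac{q^3}{n}\Big(1+\sup_{m\ge1}V_m\Big)\quad\text{and}\quad V_n\ll1+n\min(\E\kappa_n,\E\tilde\kappa_n)\,.
\end{equation}
\end{Theorem}

For any vector in $\mathbb L^4$ with $\E|X|^2=n$, we have
\begin{equation}\label{varvar}
\Var(|X|)\le\E(|X|-\sqrt n)^2\le n^{-1}\Var(|X|^2)\,.
\end{equation}
Thus, for strictly stationary martingale differences in $\mathbb L^4$ with unit variance,
\begin{equation}\label{covbound}
\E\kappa_n+\E\tilde\kappa_n\ll\frac1n\Big(1+\sum_{k\ge0}|\Cov(X_0^2,X_k^2)|\Big)\,,
\end{equation}
which improves both the assumption and the conclusion of \eqref{DMP}.

For the next two theorems we allow a general covariance. Let $X$ be a centered vector in $\R^n$ with $\E|X|^2=n$, let $\Sigma$ be its covariance matrix, and let $\lambda\in[1,n]$ be the largest eigenvalue of $\Sigma$. We extend the definition of $\kappa_\theta$ by
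\[
\kappa_\theta(X)=\sup_{t\in\R}\Big|\PP_{|\theta}\Big(\frac{\ip X\theta}{\ip{\Sigma\theta}\theta^{1/2}}\le t\Big)-\Phi(t)\Big|\,.
\]

\begin{Theorem}\label{array}
Let $X$ be a vector of martingale differences with $\E|X|^2=n$. Let $p\in[2,3]$ and $\beta_p=\max_{k\le n}\E|X_k|^p$. Then, for all $q\ge1$,
\begin{equation}\label{arraybound}
\|\kappa_\theta(X)\|_q\ll q^3\Big(\frac{\Var(|X|)}{n}+\frac{\beta_p}{n^{(p-1)/2}}\Big)\,.
\end{equation}
If all the variances equal one, the same bound holds for $\tilde\kappa_\theta(X)$, and in both bounds the last term may be replaced by $\bar\beta_4^{1/2}/n$.
\end{Theorem}

By \eqref{varvar}, the last assertion contains \eqref{KS}, and the case $p=3$ gives the rate $1/n$ for the arrays of \cite{DMPV} with no condition on the conditional variances. The first term in \eqref{arraybound} is necessary, by Theorem \ref{general} below. So is the second one, and the rate $1/n$ cannot be improved even for independent random signs:

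\begin{Proposition}\label{sharp}
If $X$ is isotropic and $|X|=\sqrt n$ a.s., then $\E\kappa_\theta(X)\ge c/n$. For every $p\in[2,3]$ and $n\ge2$, there is a vector of martingale differences with unit variances such that $|X|=\sqrt n$ a.s., $\beta_p\le2$ and $\E\kappa_\theta(X)\ge c\,n^{-(p-1)/2}$.
\end{Proposition}

We now drop the martingale assumption. Let $Y$ be an independent copy of $X$. For $k=3,4$, set
\[
m_k(X)=n^{-k/2}\big|\E\big(X^{\otimes k}\I_{|X|\le2\sqrt n}\big)\big|=n^{-k/2}\Big(\E\big(\ip XY^k\I_{|X|\vee|Y|\le2\sqrt n}\big)\Big)^{1/2}\,,
\]
and define
\[
\Delta(X)=\frac{\lambda+\Var(|X|)}{n}+m_3(X)+m_4(X)\,.
\]

\begin{Theorem}\label{general}
For every centered random vector $X$ in $\R^n$ with $\E|X|^2=n$,
\begin{equation}\label{twosided}
\E\kappa_\theta(X)+\frac\lambda n\asymp\Delta(X)\,.
\end{equation}
Moreover, $\|\kappa_\theta(X)\|_q\ll q^3\Delta(X)$ for all $q\ge1$.
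\end{Theorem}

The term $\lambda/n$ cannot be deleted from the left-hand side of \eqref{twosided}, since $\kappa_\theta(X)=0$ for Gaussian vectors. By Markov's inequality, the moment bound gives $\PP(\kappa_\theta(X)>Cx^3\Delta(X))\le\e^{-x}$ for $x\ge1$. We do not claim that the exponent $3$ is optimal.

\begin{Corollary}\label{corLambda}
If, in addition, $X$ is in $\mathbb L^4$, then
\begin{equation}\label{untrunc}
\E\kappa_\theta(X)\ll\frac{\lambda+\Var(|X|)}{n}+\frac{|\E X^{\otimes3}|}{n^{3/2}}+\frac{|\E X^{\otimes4}|}{n^2}\,.
\end{equation}
In particular, every isotropic vector satisfying \eqref{Lambda} verifies $\E\kappa_\theta(X)\ll\Lambda/n$.
\end{Corollary}

The last assertion is the bound of \cite{BCG20} without the logarithm and without symmetry. Since isotropic log-concave vectors satisfy \eqref{Lambda} with $\Lambda=8$ \cite[Theorem 1.2]{Le}, it also recovers the rate found in \cite{Kl}.

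\subsection{Applications}\label{appli}

In this section $(X_k)_{k\in\mathbb Z}$ is strictly stationary, centered, and $\E X_0^2=1$.

\subsubsection{Mixing sequences and long memory}

Let $\alpha(k)$ be Rosenblatt's strong mixing coefficient between $\sigma(X_0)$ and $\sigma(X_k)$, and let $Q$ be the generalized inverse of $t\mapsto\PP(|X_0|>t)$. Rio's inequality \cite[Theorem 1.1]{Rio17} gives $|\Cov(X_0^2,X_k^2)|\le4\int_0^{\alpha(k)}Q^4(u)\,du$. Hence \eqref{covbound} yields:

\begin{Corollary}
If the $X_k$ are martingale differences in $\mathbb L^4$ and $\sum_{k\ge1}\int_0^{\alpha(k)}Q^4(u)\,du<\infty$, then $\E\kappa_n+\E\tilde\kappa_n=O(1/n)$.
\end{Corollary}

The corresponding series in \cite[Corollary 2.1]{DMP} has an additional factor $k$.

For martingale differences bounded by $K$, we have $|X|+\sqrt n\le(K+1)\sqrt n$, so \eqref{varvar} can be reversed up to a factor depending on $K$ (see \eqref{v} below). By Theorems \ref{array} and \ref{general}, $\E\kappa_n+1/n$ is then of the exact order $1/n+n^{-2}\Var(X_1^2+\cdots+X_n^2)$. For example, if $\Cov(X_0^2,X_k^2)\sim bk^{-a}$ with $b>0$, the exact order of $\E\kappa_n$ is $n^{-a}$ for $0<a<1$ and $(\log n)/n$ for $a=1$.

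Corollary \ref{corLambda} also applies beyond martingales. Suppose that $X_0\in\mathbb L^4$ and that the joint cumulants $\mathrm{cum}(X_0,X_{i_1},\dots,X_{i_j})$ are absolutely summable over $\mathbb Z^j$ for $j=1,2,3$. Writing moments in terms of cumulants shows that $\lambda=O(1)$, and that $\Var(|X|^2)$, $|\E X^{\otimes3}|^2$ and $|\E X^{\otimes4}|$ are $O(n)$. Therefore $\E\kappa_n=O(1/n)$.

\subsubsection{ARCH($\infty$) processes}

Let $(X_k)$ be the stationary solution (see \cite{GKL}) of
\[
X_k=\sigma_ke_k\,,\qquad\sigma_k^2=c_0+\sum_{j\ge1}c_jX_{k-j}^2\,.
\]
Here the $e_k$ are iid, centered, with variance one, $e_k$ is independent of the past, $c_j\ge0$, and $c_0=1-\sum_{j\ge1}c_j>0$. The value of $c_0$ is the normalization $\E X_0^2=1$.

\begin{Corollary}
If $X_0\in\mathbb L^p$ for some $p\in(2,4]$, then $\E\kappa_n+\E\tilde\kappa_n=O(n^{1-p/2})$.
\end{Corollary}

So a finite fourth moment gives the rate $1/n$, whatever the decay of the $c_j$. Corollary 2.2 in \cite{DMP} needs moments of order larger than four and a polynomial decay.

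\begin{proof}
The variables $D_k=X_k^2-\sigma_k^2$ are stationary martingale differences in $\mathbb L^{p/2}$, and $X_k^2-1=\sum_{j\ge1}c_j(X_{k-j}^2-1)+D_k$. Let $N=\|\sum_{k=1}^n(X_k^2-1)\|_{p/2}$. Stationarity and the von Bahr--Esseen inequality \cite{vBE} give
\[
N\le(1-c_0)N+(2n)^{2/p}\|D_0\|_{p/2}\,,
\]
so that $N=O(n^{2/p})$. Since $(r-1)^2\le|r^2-1|^{p/2}$ for $r\ge0$, we get $V_n/n\le(N/n)^{p/2}=O(n^{1-p/2})$. Theorem \ref{stat} applies with $a=p/2-1$.
\end{proof}

\subsubsection{Least squares with Gaussian design}

As in \cite{DMP}, consider the model $y_i=b_0+b\,\xi_i+X_i$, $1\le i\le n$. The errors $X_i$ are martingale differences, and the $\xi_i$ are iid nondegenerate Gaussian variables independent of the errors. The least squares estimator $\hat b$ of the slope satisfies
\[
T_n:=|A\xi|\,(\hat b-b)=\ip{X}{A\xi}/|A\xi|=\tilde S_n(\theta)\,,\qquad\theta=(\xi-\E\xi)/|\xi-\E\xi|\,.
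\]
Theorem \ref{stat} therefore reads as follows.

\begin{Corollary}
We have $\E\sup_t|\PP(T_n\le t\,|\,\xi)-\Phi(t)|=O(1/n)$ if and only if $\sup_nV_n<\infty$.
\end{Corollary}

\section{Proofs}\label{proofs}

\subsection{A maximal inequality in Gaussian space}

Let $B$ be a standard Brownian motion in $\R^n$, independent of $X$, and let $Z=B_1$. Denote by $\Pi_k$ the orthogonal projection of $\mathbb L^2(\sigma(Z))$ onto the Wiener chaos of order $k$, and put $\Pi=\mathrm{Id}-\Pi_0-\Pi_1-\Pi_2-\Pi_3$. By hypercontractivity \cite[Theorem 5.10]{Ja}, any $F$ in the chaos of order $k$ satisfies
\begin{equation}\label{hyper}
\|F\|_q\le q^{k/2}\|F\|_2\,,\qquad q\ge2\,.
\end{equation}
Let $W_k(u)=|u|^k\,\mathrm{He}_k(\ip uZ/|u|)$, where $\mathrm{He}_k$ is the monic Hermite polynomial of degree $k$; this is extended to $u=0$ by continuity. Since $\E W_k(u)W_k(u')=k!\ip u{u'}^k$, we have, for a measure $\nu$ and a function $f$ with $\int|f||u|^kd\nu<\infty$,
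\begin{equation}\label{isom}
\Big\|\int fW_k\,d\nu\Big\|_2^2=k!\,\Big|\int f(u)u^{\otimes k}d\nu(u)\Big|^2=k!\iint f(u)f(u')\ip u{u'}^kd\nu(u)d\nu(u')\,.
\end{equation}
The identity $\mathrm{He}_k\,\Phi'=(-1)^k\Phi^{(k+1)}$ gives, for $u\ne0$,
\[
\Pi_k\I_{\ip uZ\le x}=\Phi_k(x,|u|)W_k(u)\,,\qquad\text{where }\ \Phi_k(x,r)=\frac{(-1)^k}{k!\,r^k}\Phi^{(k)}(x/r)\,.
\]
Let $\cS=\{u\in\R^n:1/2\le|u|\le2\}$. For a finite positive measure $\nu$ on $\cS$, define
\[
R_\nu(x)=\int\Big(\I_{\ip uZ\le x}-\sum_{k=0}^3\Phi_k(x,|u|)W_k(u)\Big)d\nu(u)=\Pi\big(\nu\{u:\ip uZ\le x\}\big)\,.
\]

\begin{Proposition}\label{key}
Let $\mu$ be a finite positive measure on $\cS$, and let $\eps^2=\iint\ip u{u'}^4d\mu(u)d\mu(u')$. Then, for all $q\ge6$,
\[
\Big\|\sup_{x\in\R}|R_\mu(x)|\Big\|_q\ll q^3\eps\,.
\]
\end{Proposition}

The proof uses two lemmas. The first one is a standard consequence of It\^o calculus.

\begin{Lemma}\label{ito}
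Let $f:\R^n\to\R$ be smooth and bounded, with bounded derivatives of all orders, and let $H(s)=\E(\nabla^4f(Z)\,|\,B_s)$. For $q\ge2$,
\[
\|\Pi f(Z)\|_q^2\le q^4\int_0^1(1-s)^3\|H(s)\|_q^2\,ds\,.
\]
\end{Lemma}

\begin{proof}
Let $H_k(s)=\E(\nabla^kf(Z)\,|\,B_s)$. By It\^o's formula, $H_k(t)=H_k(0)+\int_0^tH_{k+1}(s)\,dB_s$. Four successive uses of this identity write $f(Z)$ as the sum of two parts. The first is made of the iterated integrals of the constant symmetric tensors $H_0(0),\dots,H_3(0)$, which belong to the chaoses of orders $0,\dots,3$. The second is the fourfold iterated integral of $H_4=H$. By It\^o's isometry it is orthogonal to these chaoses, so it equals $\Pi f(Z)$.

A stochastic integral $N_t=\int_0^tK_s\,dB_s$ with values in a Euclidean space satisfies Zakai's inequality \cite{Za}
\[
\|N_t\|_q^2\le(q-1)\int_0^t\|K_s\|_q^2\,ds\,.
\]
(It\^o's formula and H\"older's inequality give $\frac d{dt}\|N_t\|_q^q\le\frac{q(q-1)}2\|N_t\|_q^{q-2}\|K_t\|_q^2$, in any dimension.) Applying it four times proves the lemma.
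\end{proof}

\begin{Lemma}\label{ball}
Let $\nu$ be a positive measure on $\cS$ of mass at most $M$, such that $\nu\{u':|u'-u|<1/4\}\le b$ for $\nu$-almost every $u$. Let $s\in[0,1]$ and $\sigma>0$ with $\sigma^2\ge1-s$, and set
\[
I(x)=\int\e^{-|x-\ip u{B_s}|/\sigma}d\nu(u)\,.
\]
Then $\|\sup_xI(x)\|_q\le b+3M\sigma^{1/q}$ for all $q\ge2$.
\end{Lemma}

\begin{proof}
Write $I(x)^2$ as a double integral and split it according to whether $|u-u'|<1/4$. This gives $I(x)^2\le bI(x)+N$, where
\[
N=\iint_{|u-u'|\ge1/4}\e^{-|\ip{u-u'}{B_s}|/\sigma}d\nu(u)d\nu(u')\le M^2
\]
does not depend on $x$. Hence $\sup_xI(x)\le b+\sqrt N$. If $s\ge1/4$ and $|u-u'|\ge1/4$, the density of $\ip{u-u'}{B_s}$ is bounded by $4$, so $\E N\le8\sigma M^2$. If $s<1/4$, the same bound holds because $8\sigma\ge1$. Thus $\E N^{q/2}\le8\sigma M^q$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
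We may assume that $\mu\ne0$. Let $w(u)=\int\ip u{u'}^4d\mu(u')$, so that $\int w\,d\mu=\eps^2$. If $u\in\cS$ and $|u'-u|<1/4$, then $\ip u{u'}\ge|u|(|u|-1/4)\ge1/8$. Consequently,
\begin{equation}\label{local}
\mu\{u':|u'-u|<1/4\}\le8^4w(u)\,,\qquad u\in\cS\,.
\end{equation}
In particular, the continuous function $w$ is bounded away from zero on the support of $\mu$.

\smallskip\noindent\emph{Step 1. Decomposition.} Let $h_j=2^{-j}$ and $\delta=1/(2q)$. On the support of $\mu$, define the bounded function
\[
\ell(u)=\min\{j\ge0:w(u)>\eps h_j^\delta\}\,.
\]
Let $\mu_j$ and $\bar\mu_j$ be the restrictions of $\mu$ to $\{\ell=j\}$ and to $\{\ell\ge j\}$. By Markov's inequality and the definition of $\ell$,
\begin{equation}\label{levels}
\mu_j(\cS)\le\eps h_j^{-\delta}\quad(j\ge0)\,,\qquad w\le2\eps h_j^\delta\ \text{ on }\{\ell\ge j\}\quad(j\ge1)\,.
\end{equation}
Let $\varphi_t$ be the density of $\mathcal N(0,t)$. Put $K_0=\varphi_1$, and $K_j=\varphi_{h_j^2}-\varphi_{4h_j^2}$ for $j\ge1$. Since $K_0+\cdots+K_j=\varphi_{h_j^2}$ and $R_\nu$ is linear in $\nu$,
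\begin{equation}\label{decomp}
R_\mu=\sum_{j\ge0}R_{\bar\mu_j}*K_j+\sum_{j\ge0}\big(R_{\mu_j}-R_{\mu_j}*\varphi_{h_j^2}\big)\,.
\end{equation}
The convolutions are in the variable $x$, and both sums are finite. We now fix $j$ and write $h=h_j$.

\smallskip\noindent\emph{Step 2. The first sum.} We have $K_j=\psi*\varphi_{h^2/2}$, where $\psi=\varphi_{1/2}$ if $j=0$ and $\psi=\varphi_{h^2/2}-\varphi_{7h^2/2}$ if $j\ge1$. Since $\varphi_{h^2/2}$ is a probability density bounded by $1/h$, H\"older's inequality gives
\begin{equation}\label{holder}
\sup_x|R_{\bar\mu_j}*K_j(x)|^q\le h^{-1}\int_\R|R_{\bar\mu_j}*\psi(x)|^q\,dx\,.
\end{equation}
Let $\Psi(y)=\int_{-\infty}^y\psi$. Then $R_{\bar\mu_j}*\psi(x)=\Pi f_x(Z)$, with $f_x(z)=\int\Psi(x-\ip uz)\,d\bar\mu_j(u)$. The tensor associated with $f_x$ in Lemma \ref{ito} is
\[
H(s,x)=\int k_u(x-\ip u{B_s})\,u^{\otimes4}\,d\bar\mu_j(u)\,,\qquad k_u=\big(\psi*\varphi_{|u|^2(1-s)}\big)'''\,.
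\]
Set $\sigma=(h^2+1-s)^{1/2}\in[h,\sqrt2]$. For $u\in\cS$ and $y\in\R$,
\begin{equation}\label{kernel}
|k_u(y)|\ll h^2\sigma^{-6}\e^{-|y|/\sigma}\,.
\end{equation}
This is clear for $j=0$. For $j\ge1$, the heat equation gives $k_u=-\frac12\int_{h^2/2}^{7h^2/2}\varphi^{(5)}_{t+|u|^2(1-s)}\,dt$. In this integral the variance lies in $[\sigma^2/4,4\sigma^2]$, and \eqref{kernel} follows.

Expand $|H(s,x)|^2$ as a double integral against the nonnegative kernel $\ip u{u'}^4$. The inequality $2|ab|\le a^2+b^2$ and \eqref{kernel} lead to
\begin{equation}\label{HI}
|H(s,x)|^2\ll h^4\sigma^{-12}I(x)\,,\qquad I(x)=\int\e^{-|x-\ip u{B_s}|/\sigma}w(u)\,d\bar\mu_j(u)\,.
\end{equation}
We apply Lemma \ref{ball} to $d\nu=w\,d\bar\mu_j$, with the exponent $q/2-1\ge2$. We can take $M=\eps^2$ and $b=C\eps^2h^{2\delta}$: for $j\ge1$ this follows from \eqref{local} and \eqref{levels}, and for $j=0$ from the bound on the total mass. Since $2\delta=1/q$ and $h\le\sigma\le\sqrt2$, we obtain
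\[
\big\|\sup_xI(x)\big\|_{q/2-1}\ll\eps^2\sigma^{1/q}\,.
\]
In addition, $\int_\R I(x)\,dx\le2\sigma\eps^2$. Using $(q/2-1)/q\ge1/3$, we deduce that
\begin{equation}\label{gain}
\E\int_\R I(x)^{q/2}dx\le2\sigma\eps^2\,\E\big(\sup_xI(x)\big)^{q/2-1}\le C^q\eps^q\sigma^{4/3}\,.
\end{equation}
Now combine Lemma \ref{ito}, Minkowski's inequality in $L^{q/2}(dx)$, \eqref{HI} and \eqref{gain}. Since $1-s\le\sigma^2$, the change of variable $y=\sigma^2$ gives
\begin{align*}
\Big(\E\int_\R|R_{\bar\mu_j}*\psi(x)|^qdx\Big)^{2/q}&\le q^4\int_0^1(1-s)^3\Big(\E\int_\R|H(s,x)|^qdx\Big)^{2/q}ds\\
&\ll q^4\eps^2h^4\int_{h^2}^\infty y^{-3+4/(3q)}dy\ll q^4\eps^2h^{8/(3q)}\,.
\end{align*}
In view of \eqref{holder},
\begin{equation}\label{first}
\big\|\sup_x|R_{\bar\mu_j}*K_j(x)|\big\|_q\ll q^2\eps\,h_j^{1/(3q)}\,.
\end{equation}

\smallskip\noindent\emph{Step 3. The second sum.} We have $|\I_{y\ge0}-\Phi(y/h)|\le\e^{-|y|/h}$. For $k\le3$ and $r\in[1/2,2]$, the functions $\Phi_k(\cdot,r)$ are $C$-Lipschitz, so convolution with $\varphi_{h^2}$ changes them by at most $Ch$. Hence
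\[
|R_{\mu_j}(x)-R_{\mu_j}*\varphi_{h^2}(x)|\le\int\e^{-|x-\ip uZ|/h}d\mu_j(u)+Ch\sum_{k=0}^3\int|W_k|\,d\mu_j\,.
\]
For the first integral we use Lemma \ref{ball} with $s=1$ and $\sigma=h$. By \eqref{local} and \eqref{levels}, we can take $M=\eps h^{-\delta}$ and $b=C\eps h^\delta$ (for $j=0$, take $b=M$). For the other integrals we use $\|W_k(u)\|_q\ll q^{3/2}$. As $1/q-\delta=\delta$, we get
\begin{equation}\label{second}
\big\|\sup_x|R_{\mu_j}(x)-R_{\mu_j}*\varphi_{h^2}(x)|\big\|_q\ll\eps h^\delta+q^{3/2}\eps h^{1-\delta}\ll q^{3/2}\eps\,h_j^{1/(2q)}\,.
\end{equation}
Since $\sum_jh_j^{1/(3q)}\ll q$, the proposition follows from \eqref{decomp}, \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Proof of Theorem \ref{general} and Corollary \ref{corLambda}}

We write $\kappa$, $\Delta$, $m_k$ for $\kappa_\theta(X)$, $\Delta(X)$, $m_k(X)$, and we put
\[
U=X/\sqrt n\,,\qquad v=\E(|U|-1)^2\,,\qquad\eta=\lambda/n\,.
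\]
Since $\E|U|^2=1$, we have $v=2(1-\E|U|)$ and $\Var(|U|)=(1-\E|U|)(1+\E|U|)$. Moreover, $1+r^2\le5(r-1)^2$ for $r\in\R^+\setminus[1/2,2]$. Thus
\begin{equation}\label{v}
\frac{\Var(|X|)}n\le v\le\frac{2\Var(|X|)}n\,,\qquad\E\big((1+|U|^2)\I_{U\notin\cS}\big)\le5v\,.
\end{equation}
Let $P_U$ be the law of $U$ and let $\mu$ be its restriction to $\cS$. Set $\tau=|\int u^{\otimes3}d\mu|$ and $\eps=|\int u^{\otimes4}d\mu|$; the latter is the quantity of Proposition \ref{key}. We have $|\tau-m_3|+|\eps-m_4|\le\PP(|U|<1/2)\le5v$, so that
\begin{equation}\label{Delta}
\Delta\asymp\eta+v+\tau+\eps\,.
\end{equation}
We take $\theta=Z/|Z|$ and define $\varrho=(\ip{\Sigma Z}Z/n)^{1/2}$. The change of variable $x=t\varrho$ shows that
\[
\kappa=\sup_x|D(x)|\,,\qquad\text{where }\ D(x)=P_U\{u:\ip uZ\le x\}-\Phi(x/\varrho)\,.
\]
Note that $\varrho^2-1=\int W_2\,dP_U$ and $\|\varrho^2-1\|_2^2=2|\Sigma|^2/n^2\le2\eta$. Hence, by \eqref{hyper},
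\begin{equation}\label{rho}
\|(\varrho-1)^2\|_q\le\|\varrho^2-1\|_{2q}^2\ll q^2\eta\,,\qquad q\ge1\,.
\end{equation}

\smallskip\noindent\emph{The chaoses of low order.} Let $q\ge2$. For all $x\in\R$ and $r>0$,
\begin{equation}\label{taylor}
\big|\Phi(x/r)-\Phi(x)-\Phi_2(x,1)(r^2-1)\big|\ll(r-1)^2\,.
\end{equation}
Indeed, for $r\in[1/2,2]$ this is Taylor's formula in the variable $r^2$, and otherwise the left-hand side is at most $C(1+r^2)$. Let $G_k(x)=\int\Phi_k(x,|u|)W_k(u)\,d\mu(u)$. From \eqref{taylor}, \eqref{v} and $\E|U|^2=1$, we get
\begin{equation}\label{G0}
\sup_x|G_0(x)-\Phi(x)|\ll v\,.
\end{equation}
For $1\le k\le4$, write $G_k(x)=\Phi_k(x,1)\zeta_k+\tilde G_k(x)$, with $\zeta_k=\int W_k\,d\mu$. For a bounded function $f$ on $\cS$, \eqref{isom} and the Cauchy--Schwarz inequality give
\[
\Big\|\int fW_1\,d\mu\Big\|_2^2\le\eta\int f^2d\mu\,,\qquad\Big\|\int fW_k\,d\mu\Big\|_2^2\ll\eps\int f^2d\mu\quad(2\le k\le4)\,.
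\]
For the second bound we used that $|\ip u{u'}|^k\le16\ip u{u'}^2$ on $\cS\times\cS$. Take $f(u)=\partial_x\Phi_k(x,|u|)-\partial_x\Phi_k(x,1)$, which is bounded by $C\e^{-|x|}\,\big||u|-1\big|$ on $\cS$. Since $\tilde G_k(-\infty)=0$, \eqref{hyper} yields
\begin{equation}\label{Gtilde}
\big\|\sup_x|\tilde G_k(x)|\big\|_q\le\int_\R\|\tilde G_k'(x)\|_q\,dx\ll q^{k/2}\sqrt{v(\eta+\eps)}\,,\qquad1\le k\le4\,.
\end{equation}
Next, because $U$ is centered, \eqref{v} gives
\begin{equation}\label{zeta}
\|\zeta_1\|_2=|\E(U\I_{U\notin\cS})|\le\sqrt{5\eta v}\,,\qquad\|\zeta_2-(\varrho^2-1)\|_2=\Big\|\int_{\cS^c}W_2\,dP_U\Big\|_2\ll v\,.
\end{equation}
Now $P_U\{u:\ip uZ\le x\}$ differs from $G_0(x)+\cdots+G_3(x)+R_\mu(x)$ by at most $5v$. Apply \eqref{taylor} with $r=\varrho$, and observe that the term $\Phi_2(x,1)(\varrho^2-1)$ cancels the main part of $G_2(x)$. By \eqref{hyper} and \eqref{rho}--\eqref{zeta}, we arrive at
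\begin{equation}\label{expansion}
D(x)=\Phi_3(x,1)\zeta_3+R_\mu(x)+\mathcal E(x)\,,\qquad\big\|\sup_x|\mathcal E(x)|\big\|_q\ll q^2\big(\eta+v+\sqrt{v\eps}\big)\,.
\end{equation}

\smallskip\noindent\emph{The upper bound.} We have $\|\zeta_3\|_q\ll q^{3/2}\tau$. Hence \eqref{expansion}, Proposition \ref{key} and \eqref{Delta} give $\|\kappa\|_q\ll q^3\Delta$ for $q\ge6$, and then for all $q\ge1$.

\smallskip\noindent\emph{The lower bound.} An integration by parts gives $|\int\e^{-x^2/2}dD(x)|\le2\kappa$. The expectation of this integral is $\E(1+|U|^2)^{-1/2}-\E(1+\varrho^2)^{-1/2}$. Since $\E|U|^2=\E\varrho^2=1$, we obtain
\begin{equation}\label{radial}
\big|\E\Theta(|U|)-\E\Theta(\varrho)\big|\le2\,\E\kappa\,,\qquad\Theta(r)=(1+r^2)^{-1/2}-2^{-1/2}+2^{-5/2}(r^2-1)\,.
\end{equation}
The function $t\mapsto(1+t)^{-1/2}$ has a positive second derivative, and $\Theta(r)/r^2$ has a positive limit at infinity. Therefore $\Theta(r)\asymp(r-1)^2$ on $[0,\infty)$, and \eqref{radial} and \eqref{rho} imply that
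\begin{equation}\label{vlower}
v\ll\E\kappa+\eta\,.
\end{equation}
We now use \eqref{expansion} at $x=2$, where neither $\Phi'''$ nor $\Phi^{(4)}$ vanishes. The projections of $D(2)-\mathcal E(2)$ on the chaoses of orders $3$ and $4$ are $\Phi_3(2,1)\zeta_3$ and $\Phi_4(2,1)\zeta_4+\tilde G_4(2)$. Since $\|\zeta_3\|_2=\sqrt6\,\tau$ and $\|\zeta_4\|_2=\sqrt{24}\,\eps$, it follows from \eqref{Gtilde} and \eqref{expansion} that
\[
\tau+\eps\ll\|\kappa\|_2+\eta+v+\sqrt{v\eps}\,.
\]
By Young's inequality, the term $\sqrt{v\eps}$ can be dropped at the cost of a larger constant. With \eqref{Delta} and \eqref{vlower}, this gives $\Delta\ll\|\kappa+\eta\|_2$. Finally, by H\"older's inequality and the upper bound with $q=4$,
\[
\Delta\ll\|\kappa+\eta\|_1^{1/3}\|\kappa+\eta\|_4^{2/3}\ll(\E\kappa+\eta)^{1/3}\Delta^{2/3}\,.
\]
Hence $\Delta\ll\E\kappa+\eta$, and Theorem \ref{general} is proved. \qed

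\begin{proof}[Proof of Corollary \ref{corLambda}]
Let $U'=Y/\sqrt n$ and $\eps_0=|\E U^{\otimes4}|=(\E\ip U{U'}^4)^{1/2}$. Clearly $m_4\le\eps_0$. By H\"older's inequality and \eqref{v},
\[
|\E(U^{\otimes3}\I_{|U|>2})|^2=\E\big(\ip U{U'}^3\I_{|U|>2,\,|U'|>2}\big)\le\eps_0^{3/2}(5v)^{1/2}\ll(\eps_0+v)^2\,.
\]
So $m_3\ll|\E U^{\otimes3}|+\eps_0+v$, which proves \eqref{untrunc}.

Suppose that $X$ is isotropic and satisfies \eqref{Lambda}. Then $\Var(|X|^2)\le\Lambda n$, so $\Var(|X|)\le\Lambda$. For any matrix $L$ with $|L|\le1$, we have $|\E(X_k\ip{LX}X)|\le\sqrt\Lambda$, whence $|\E X^{\otimes3}|^2\le\Lambda n$. Conditioning on $Y$ gives $\E\ip XY^4\le(1+\Lambda)\E|Y|^4\le(1+\Lambda)^2n^2$. Lastly, $\Lambda n^2\ge\sum_{i,j}\Var(X_iX_j)=\E|X|^4-n\ge n^2-n$, so $\Lambda\ge1/2$. The right-hand side of \eqref{untrunc} is therefore at most $C\Lambda/n$.
\end{proof}

\subsection{Proof of Theorem \ref{array}}

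We keep the notation $U$, $U'$, $v$, $\eta$. Let $\Gamma=\{|U|\le2\}$ and
\[
b_k=\sup_{|L|\le1}\E\big(|LX|\,X_k^2\,\I_\Gamma\big)\,,
\]
the supremum being over $n\times n$ matrices.

\begin{Lemma}\label{mart}
If $X$ is a vector of martingale differences with $\E|X|^2=n$, then
\[
m_3^2+m_4^2\ll\eta v+n^{-3}\sum_{k=1}^nb_k^2\,.
\]
\end{Lemma}

\begin{proof}
Let $d_k=U_kU_k'$ and $M_k=d_1+\cdots+d_k$. By independence, $(M_k)$ is a square integrable martingale for the filtration generated by the pairs $(X_k,Y_k)$. With $J=\I_{|U|\vee|U'|\le2}$, we have $m_3^2=\E(M_n^3J)$ and $m_4^2=\E(M_n^4J)$. Integrating first with respect to one of the two vectors and using \eqref{v}, we get
\begin{equation}\label{outside}
\E\big(M_n^2(1-J)\big)+\sum_{k=1}^n\E\big(d_k^2(1-J)\big)\le4\eta\,\E\big(|U|^2\I_{|U|>2}\big)\ll\eta v\,.
\end{equation}
Consider $g(y)=\e^{\ii y}-1-\ii y+y^2/2$. Its real part is nonnegative, and at least $cy^4$ on $[-4,4]$. Moreover, $|g(y)|\le y^2$ and $|\mathrm{Im}\,g(y)+y^3/6|\le y^4/24$. Since $|M_n|\le4$ when $J=1$, these facts and \eqref{outside} show that
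\begin{equation}\label{viag}
m_3^2+m_4^2\ll|\E g(M_n)|+\eta v\,.
\end{equation}
Let $r_k=g(M_k)-g(M_{k-1})-g'(M_{k-1})d_k$. The martingale property gives $\E g(M_n)=\sum_k\E r_k$. As $g''(y)=1-\e^{\ii y}$, Taylor's formula gives
\[
|r_k|\le d_k^2\qquad\text{and}\qquad\Big|r_k+\frac\ii2M_{k-1}d_k^2\Big|\le\frac14M_{k-1}^2d_k^2+\frac16|d_k|^3\,.
\]
We use the first bound when $J=0$ and the second when $J=1$. By \eqref{outside},
\begin{equation}\label{three}
|\E g(M_n)|\ll\eta v+\sum_{k=1}^n\Big(|\E(M_{k-1}d_k^2J)|+\E(M_{k-1}^2d_k^2J)+\E(|d_k|^3J)\Big)\,.
\end{equation}
Because $U$ and $U'$ are independent with the same law, each of these expectations is a sum of squares:
\begin{align*}
\E(M_{k-1}d_k^2J)&=\sum_{i<k}\big(\E(U_iU_k^2\I_\Gamma)\big)^2\le\sup_{|e|=1}\big(\E(\ip eUU_k^2\I_\Gamma)\big)^2\le n^{-3}b_k^2\,,\\
\E(M_{k-1}^2d_k^2J)&=\sum_{i,j<k}\big(\E(U_iU_jU_k^2\I_\Gamma)\big)^2\le\sup_{|L|=1}\big(\E(\ip{LU}UU_k^2\I_\Gamma)\big)^2\le4n^{-3}b_k^2\,,\\
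\E(|d_k|^3J)&=\big(\E(|U_k|^3\I_\Gamma)\big)^2\le n^{-3}b_k^2\,.
\end{align*}
In the first and third lines we chose for $L$ a projection of rank one, and in the second we used $|\ip{LU}U|\le2|LU|$ on $\Gamma$. The lemma follows from \eqref{viag} and \eqref{three}.
\end{proof}

It remains to estimate $b_k$. Martingale differences $(D_i)$ satisfy $\|\sum_iD_i\|_p^2\le(p-1)\sum_i\|D_i\|_p^2$ for $p\ge2$ (see \cite{Rio09}). Hence, for $|L|\le1$ and $p\in[2,3]$,
\[
\|LX\|_p^2\le\sum_{j=1}^n\|(LX)_j\|_p^2\le2\beta_p^{2/p}\,.
\]
On $\Gamma$ we have $X_k^2\le(2\sqrt n)^{3-p}|X_k|^{p-1}$, so H\"older's inequality gives $b_k\ll n^{(3-p)/2}\beta_p$. Since $\Sigma$ is diagonal, we also have $1\le\lambda\le\beta_p^{2/p}\le\beta_p$, and thus $\eta\le\beta_pn^{-(p-1)/2}$. By Lemma \ref{mart},
\[
\Delta(X)\ll\frac{\Var(|X|)}n+\frac{\beta_p}{n^{(p-1)/2}}\,.
\]
If the variances equal one, the Cauchy--Schwarz inequality gives $b_k^2\le\E X_k^4$, and Lemma \ref{mart} yields $\Delta(X)\ll(\Var(|X|)+\bar\beta_4^{1/2})/n$. The assertions on $\kappa_\theta(X)$ now follow from Theorem \ref{general}. Those on $\tilde\kappa_\theta(X)$ follow from the next lemma. \qed

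\begin{Lemma}\label{proj}
If $X$ is isotropic, then $\|\tilde\kappa_\theta(X)\|_q\ll q^3\Delta(X)$ for all $q\ge1$, and $\Var(|X|)\ll1+n\,\E\tilde\kappa_\theta(X)$.
\end{Lemma}

\begin{proof}
Let $X^*=\sqrt{n/(n-1)}\,AX$. This vector is centered, $\E|X^*|^2=n$, and its covariance matrix $\frac n{n-1}A$ has norm at most $2$. By definition, $\kappa_\theta(X^*)=\tilde\kappa_\theta(X)$. Since $\E(|X|-|AX|)^2\le\E|X-AX|^2=1$, we have
\[
1+\Var(|X^*|)\asymp1+\Var(|X|)\,.
\]
The second assertion thus follows from \eqref{twosided} applied to $X^*$.

Let $\Gamma^*=\{|X^*|\le2\sqrt n\}$. On $\Gamma\cup\Gamma^*$ we have $|X^*|\le3\sqrt n$. Since $A^{\otimes k}$ is a contraction, we get, for $k=3,4$,
\[
m_k(X^*)\ll n^{-k/2}\big|\E\big((AX)^{\otimes k}\I_\Gamma\big)\big|+\PP(\Gamma^c)+\PP((\Gamma^*)^c)\ll m_k(X)+\frac{1+\Var(|X|)}n\,,
\]
where we used \eqref{v} for $X$ and for $X^*$. Hence $\Delta(X^*)\ll\Delta(X)$, and Theorem \ref{general} gives the first assertion.
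\end{proof}

\subsection{Proof of Theorem \ref{stat} and Proposition \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{stat}]
The second bound in \eqref{statbounds} follows from \eqref{twosided} and Lemma \ref{proj}. It shows that each of (i) and (ii) implies (iii).

Conversely, assume that $V_m\le Km^{1-a}$ for all $m\ge1$, with $K\ge1$. We first show that this forces a moment of order $2+a$. Let $\rho_m^2=m^{-1}(X_1^2+\cdots+X_m^2)$. As the $X_k$ have the same law, \eqref{v} gives
\[
\E\big(X_1^2\I_{|X_1|>2\sqrt m}\big)=\frac1m\sum_{k=1}^m\E\big(X_k^2\I_{|X_k|>2\sqrt m}\big)\le\E\big(\rho_m^2\I_{\rho_m>2}\big)\le10Km^{-a}\,.
\]
Taking $m=4^j$, we deduce that
\[
\E|X_1|^{2+a}\le2+10K\sum_{j\ge0}2^{(j+2)a}4^{-ja}\ll K/a\,.
\]
We apply Theorem \ref{array} with $p=2+a$. Since $(p-1)/2=(1+a)/2\ge a$,
\[
\|\kappa_n\|_q+\|\tilde\kappa_n\|_q\ll q^3Ka^{-1}n^{-a}\,.
\]
So (iii) implies (i) and (ii), and the case $a=1$ is the first bound in \eqref{statbounds}.
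\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $X$ be isotropic with $|X|=\sqrt n$ a.s. Then $\Theta(|U|)=0$ and $\varrho=|Z|/\sqrt n$. By \eqref{radial} and the Cauchy--Schwarz inequality,
\[
\|\varrho^2-1\|_1^2\le4\,\E(\varrho-1)^2\ll\E\kappa_\theta(X)\,.
\]
By \eqref{hyper} and H\"older's inequality, the $\mathbb L^1$ and $\mathbb L^2$ norms are equivalent on the second chaos. Since $\|\varrho^2-1\|_2^2=2/n$, the first assertion follows.

Let $\omega=n^{1-p/2}$. Define a random vector $\xi$ as follows: with probability $1-\omega$, $\xi=(1,\dots,1)^t$, and with probability $\omega$, $\xi$ is $\sqrt n$ times a uniformly chosen vector of the canonical basis. Let $X_k=\epsilon_k\xi_k$, where the $\epsilon_k$ are iid symmetric signs independent of $\xi$. The $X_k$ are martingale differences with unit variances, $|X|=\sqrt n$, and $\E|X_k|^p=1-\omega+\omega n^{p/2-1}\le2$. Moreover, $|\ip XY|=n$ with probability at least $\omega^2/n=n^{1-p}$, so that $m_4(X)\ge n^{-(p-1)/2}$. By \eqref{twosided} and the first assertion,
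\[
n^{-(p-1)/2}\ll\E\kappa_\theta(X)+n^{-1}\ll\E\kappa_\theta(X)\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} von Bahr, B. and Esseen, C.-G. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BCG18} Bobkov, S. G., Chistyakov, G. P. and G\"otze, F. Berry--Esseen bounds for typical weighted sums. \emph{Electron. J. Probab.} 23 (2018), Paper No. 92.

\bibitem{BCG20} Bobkov, S. G., Chistyakov, G. P. and G\"otze, F. Normal approximation for weighted sums under a second-order correlation condition. \emph{Ann. Probab.} 48 (2020), 1202--1219.

\bibitem{BCG23} Bobkov, S. G., Chistyakov, G. P. and G\"otze, F. Asymptotic expansions and two-sided bounds in randomized central limit theorems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2327, Springer (2023), 67--128.

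\bibitem{BCGbook} Bobkov, S. G., Chistyakov, G. P. and G\"otze, F. \emph{Concentration and Gaussian Approximation for Randomized Sums}. Springer (2023).

\bibitem{DMP} Dedecker, J., Merlev\`ede, F. and Peligrad, M. Rates in the central limit theorem for random projections of martingales. arXiv preprint, February 2024.

\bibitem{DMPV} Dedecker, J., Merlev\`ede, F., Peligrad, M. and Vishakha. On Berry Esseen type estimates for randomized martingales in the non stationary setting. arXiv:2505.07370 (2025).

\bibitem{GKL} Giraitis, L., Kokoszka, P. and Leipus, R. Stationary ARCH models: dependence structure and central limit theorem. \emph{Econometric Theory} 16 (2000), 3--22.

\bibitem{Hu} Hu, X. The optimal rate in the averaged random-marginal central limit theorem for log-concave measures. arXiv:2608.01081 (2026).

\bibitem{Ja} Janson, S. \emph{Gaussian Hilbert Spaces}. Cambridge University Press (1997).

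\bibitem{Kl} Klartag, B. Revisiting the Bobkov--Chistyakov--G\"otze theorem on approximately Gaussian marginals. arXiv:2610.16740 (2026).

\bibitem{KS} Klartag, B. and Sodin, S. Variations on the Berry--Esseen theorem. \emph{Theory Probab. Appl.} 56 (2012), 403--419.

\bibitem{Le} Letwin, B. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164 (2026).

\bibitem{Os} Ossiander, M. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15 (1987), 897--919.

\bibitem{Rio09} Rio, E. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009), 146--163.

\bibitem{Rio17} Rio, E. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer (2017).

\bibitem{Za} Zakai, M. Some moment inequalities for stochastic integrals and for solutions of stochastic differential equations. \emph{Israel J. Math.} 5 (1967), 170--176.

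\end{thebibliography}

\end{document}
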